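\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal boundary regularity for Mumford--Shah]{The Dirichlet problem for the Mumford--Shah functional: Lipschitz domains and optimal boundary regularity}
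\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the singular set of Mumford--Shah minimizers near every boundary point of a planar Lipschitz domain, for Dirichlet data in a scale-critical class. For $C^{1,\gamma}$ domains and $C^{0,\beta}$ data, $\frac12<\beta\le1$, it is a $C^{1,\alpha}$ curve there, with $\alpha=\min\{\gamma,\frac{2\beta-1}{3-2\beta}\}$. This exponent is optimal, and regularity fails for $\beta=\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $g:\partial\Omega\to\R$. We study minimizers of
\begin{equation}
E(K,u)=\int_{\Omega\setminus K}|\nabla u|^2+\HH^1(K),
\end{equation}
where $K\subset\overline\Omega$ is closed and $u\in W^{1,2}(\Omega\setminus K)$ has trace $g$ on $\partial\Omega\setminus K$. Minimizers are normalized so that $K$ is the support of $\HH^1\mres K$. We assume that $g$ is the trace of a function $G\in W^{1,2}(\R^2)$ such that
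\begin{equation}\label{eq:morrey}
\lim_{r\downarrow0}\ \sup_{x\in\R^2}\ \frac1r\int_{B_r(x)}|\nabla G|^2=0 .
\end{equation}
This holds if $g\in C^{0,\beta}(\partial\Omega)$ with $\beta>\frac12$, because the Whitney extension satisfies $|\nabla G|\le C\dist(\cdot,\partial\Omega)^{\beta-1}$. It also holds if $g\in W^{1,2}(\partial\Omega)$: in each chart extend $g$ to be constant on vertical lines, and use a partition of unity.

Our first result requires no flatness of $K$ or of $\partial\Omega$.

\begin{thm}[Boundary regularity in Lipschitz domains]\label{thm:lip}
Assume \eqref{eq:morrey}. Minimizers exist, and every minimizer $(K,u)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $r^{-1}\int_{B_r(x)\cap\Omega\setminus K}|\nabla u|^2\to0$ as $r\downarrow0$, uniformly in $x\in\partial\Omega$.
\item Suppose that $0\in K\cap\partial\Omega$, that $\Omega=\{x_2>\psi(x_1)\}$ near $0$, and that $\lip\psi\le L<L'$. Then, in a neighborhood of $0$, either $K=\Gamma$ or $K=\Gamma\cup\Lambda$, where
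\[
\Gamma=\{x_2=f(x_1)\},\qquad \Lambda=\{x_1=\phi(x_2),\ x_2\ge0\},\qquad \Gamma\cap\Lambda=\{0\},
\]
$\lip f\le L'$, and $\phi$ is Lipschitz. The second alternative requires $L\ge1/\sqrt3$.
\end{enumerate}
\end{thm}

For more regular data we determine the exact smoothness of $\Gamma$.

\begin{thm}[Optimal regularity]\label{thm:holder}
Assume \eqref{eq:morrey}. Let $(K,u)$ be a minimizer and $x\in K\cap\partial\Omega$.
\begin{enumerate}[label=(\roman*)]
\item If $\partial\Omega\in C^1$, then near $x$ the set $K$ is a $C^1$ graph over $x+T_x\partial\Omega$, tangent to $\partial\Omega$ at $x$.
\item If $\partial\Omega\in C^{1,\gamma}$ and $g\in C^{0,\beta}(\partial\Omega)$, with $\gamma\in(0,1]$ and $\beta\in(\frac12,1]$, then this graph is $C^{1,\alpha}$, where
\[
\alpha=\min\Big\{\gamma,\ \frac{2\beta-1}{3-2\beta}\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness]\label{thm:sharp}\leavevmode
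\begin{enumerate}[label=(\roman*)]
\item For each $\gamma\in(0,1)$ there are a $C^{1,\gamma}$ domain, a locally constant datum and a minimizer such that, near some point of $K\cap\partial\Omega$, the set $K$ is not $C^{1,\alpha'}$ for any $\alpha'>\gamma$. There is also such an example in a smooth domain for which $K$ is not $C^2$.
\item For each $\beta\in(\frac12,1)$ there are a smooth domain, a datum in $C^{0,\beta}$ and a minimizer such that, near some point of $K\cap\partial\Omega$, the set $K$ is not $C^{1,\alpha'}$ for any $\alpha'>\frac{2\beta-1}{3-2\beta}$.
\item On a disk there are a datum in $C^{0,1/2}$, for which the supremum in \eqref{eq:morrey} stays bounded, and a minimizer such that $K$ has infinitely many connected components.
\end{enumerate}
\end{thm}

The interior Mumford--Shah conjecture has recently been proved \cite[Theorem 1.1]{Dea26a}, see also \cite{OAI26}. It states that near each point of $K\cap\Omega$ the set $K$ consists of one, two or three $C^1$ arcs issuing from that point. Since $K$ is compact, Theorem \ref{thm:lip} gives the following global statement. This is our only use of \cite{Dea26a}.

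\begin{cor}
If $\Omega$ is a bounded Lipschitz domain and \eqref{eq:morrey} holds, then $K$ is a finite union of Lipschitz arcs that meet only at their endpoints. No free endpoint lies on $\partial\Omega$.
\end{cor}

Existence for $C^1$ domains and data is due to Carriero and Leaci \cite{CL90}. For $\partial\Omega$ and $g$ of class $C^{1,\gamma}$, Deangelis \cite[Theorem 1.1]{Dea24} showed that $K$ is a $C^{1,\alpha}$ graph near any boundary point where it is close enough to the tangent line. His proof is written for $C^2$ data and yields $\alpha=\frac1{48}$. In \cite{Dea26b} he removed the closeness assumption by classifying the minimizers on a half-plane that touch its boundary. That result again concerns $C^{1,\gamma}$ domains and data, and leaves $\alpha$ unspecified. In this setting Theorem \ref{thm:holder} gives $\alpha=\gamma$, and it gives $C^{1,1}$ regularity for $C^2$ data. We use neither the epsilon-regularity theorem of \cite{Dea24} nor the classification of \cite{Dea26b}. Discontinuous data and higher dimensions are not treated here.

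\subsection{Overview of the proofs}
A boundary blow-up lives above an arbitrary Lipschitz graph. The main step is to show that its Dirichlet energy vanishes.

We first show that smallness of the Dirichlet energy passes to all smaller scales. This combines Bonnet's use of Wirtinger's inequality \cite{Bon96} with David's device of tracking the size of the jump and closing holes by level sets \cite{Dav05}.

Next, upward translations show that the force exerted by the boundary is a finite measure, so that it is a point mass after a blow-down. For the half-plane this idea is in \cite{Dea26b}. There the argument ends with a David--L\'eger monotonicity formula, proved in \cite{Dea24} for a flat boundary. We use instead that regions with $\nabla u=0$ are convex, an observation familiar from the interior theory \cite{DL02,Dav05}. Repeated blow-ups turn these regions into sectors, and the vanishing of $\nabla u$ passes from each sector to the next.

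For Theorem \ref{thm:holder}, let $h$ be the height of $K$ above $\partial\Omega$. A barrier bounds the curvature of $K$ by $Ch^{2\beta-2}$. The exponent $\frac{2\beta-1}{3-2\beta}$ is that of the one-dimensional Alt--Phillips equation $h''=h^{2\beta-2}$ \cite{AP86}. It is attained when $g$ is a Weierstrass function.

\section{Definitions and main results}

Fix $L>0$. For $\ell>0$ let $C_\ell=\{x_2<-\ell|x_1|\}$, and let $\theta_0=\pi-2\arctan L$ be the opening of $C_L$. Given an $L$-Lipschitz function $\psi:\R\to\R$, we write
\[
U=\{x_2>\psi(x_1)\},\qquad O=\R^2\setminus U .
\]
Note that $O+C_L$ lies in the interior of $O$. In Sections \ref{sec:decay}--\ref{sec:density} constants depend only on $L$ unless we say otherwise. Closed sets converge in the local Hausdorff sense.

\subsection{Weak formulation and energy lower bound}
For $v\in SBV$ put $E(v,A)=\int_A|\nabla v|^2+\HH^1(S_v\cap A)$.

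\begin{dfn}
A \emph{minimal triple} $(\psi,G,u)$ in $B_R$ consists of $\psi$ as above and of bounded functions $G\in W^{1,2}(B_R)$ and $u\in SBV(B_R)$ with $u=G$ on $O$ and $E(u,B_R)<\infty$. We require that $E(u,B_R)\le E(v,B_R)$ whenever $v\in SBV(B_R)$, $v=G$ on $O$ and $\{v\ne u\}\Subset B_R$. We let $K\subset\overline U$ be the support of $\HH^1\mres S_u$, and we set
\[
d(x,r)=\frac1r\int_{B_r(x)}|\nabla u|^2,\qquad e(x,r)=\frac{E(u,B_r(x))}r,\qquad [G]=\sup_{B_r(x)\subset B_R}\frac1r\int_{B_r(x)}|\nabla G|^2 .
\]
\end{dfn}

Replacing $u$ by $G$ in a disk gives $e(x,r)\le2\pi+[G]$. Suppose that $w\in SBV$ is bounded, $\nabla w\in L^2$, $S_w\subset S_u$, and $w=0$ on $O\cap B_r$. The variations $u+t\zeta w$, with $\zeta$ a radial cutoff, give
\begin{equation}\label{eq:outer}
\int_{B_\rho}\nabla u\cdot\nabla w=\int_{\partial B_\rho}w\,\partial_\nu u\qquad\text{for a.e. }\rho<r .
\end{equation}

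\begin{prop}[Energy lower bound]\label{prop:lower}
There is $\eps_1>0$ such that, if $[G]\le\eps_1$, $y\in K$ and $B_r(y)\subset B_R$, then $e(y,r)\ge\eps_1$.
\end{prop}

Since $e(y,r)\to0$ for $\HH^1$-a.e.\ $y\notin S_u$, it follows that $\HH^1(K\setminus S_u)=0$.

This gives existence in Theorem \ref{thm:lip}, as in \cite{DGCL89}. By Morrey's lemma $G$ is continuous, and we may take it bounded. Truncation and Ambrosio's theorems \cite[Theorems 4.7, 4.8]{AFP} give a bounded minimizer among the $SBV_\loc$ functions equal to $G$ outside $\Omega$. By Proposition \ref{prop:lower} and its interior version it defines an admissible pair with the same energy in $\overline\Omega$. Conversely, an admissible pair of finite energy, truncated and extended by $G$, is an $SBV$ competitor \cite[Proposition 4.4]{AFP}. So the two problems have the same minimum. After a truncation that changes neither $K$ nor $\nabla u$, every minimizer $(K,u)$ is therefore a minimal triple near each boundary point, with the same set $K$.

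\subsection{Interior results}
We use the following facts about local minimizers without boundary conditions. A \emph{propeller} is a union of three half-lines meeting at $120^\circ$.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} There is $c_0>0$ such that $\HH^1(K\cap B_r(y))\ge c_0r$ if $y\in K$ and $B_r(y)$ lies in the domain \cite[Theorem 2.1.3]{DLF}.
\item\label{I2} Let $(K_j,u_j)$ be minimizers in open sets exhausting $V$, each $u_j$ being bounded, and let $K_j\to K$. Then $K$ is rectifiable and $\HH^1\mres K_j\rightharpoonup\HH^1\mres K$ in $V$. Along a subsequence $\nabla u_j\to\nabla u$ in $L^2_\loc(V)$, with $u$ harmonic in $V\setminus K$ \cite[Theorem 2.2.3]{DLF}.
\item\label{I3} In \ref{I2} let $V=\R^2$ and $K\neq\emptyset$. If $\R^2\setminus K$ is disconnected, then $\nabla u=0$. If $\nabla u=0$, then $K$ is a line or a propeller \cite{DL02}, \cite[Theorems 2.4.1, 4.4.1]{DLF}.
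\item\label{I4} There is $\alpha_0>0$ with the following property. Let $K_0$ be a line or a propeller centered at $y$. Suppose that $d(y,2r)$ and the rescaled Hausdorff distance of $K$ from $K_0$ in $B_{2r}(y)$ are small enough. Then in $B_r(y)$ the set $K$ is the image of $K_0$ under a diffeomorphism, whose rescaled $C^{1,\alpha_0}$ distance from the identity tends to $0$ with these two quantities \cite[Theorem 1.3.3 and Chapter 3]{DLF}.
\item\label{I5} Regular arcs of $K$ are smooth \cite[Chapter 7]{AFP}. If such an arc is the graph of $f$, and $u^+$, $u^-$ are the restrictions of $u$ above and below it, then on the arc
\begin{equation}\label{eq:EL}
f''(1+f'^2)^{-3/2}=|\nabla u^-|^2-|\nabla u^+|^2 .
\end{equation}
\end{enumerate}
These facts have the following standard consequence.
\begin{enumerate}[label=(I\arabic*),start=6]
\item\label{I6} If $\nabla u=0$ in \ref{I2}, then near each of its points $K$ coincides with a line or with a propeller centered at that point.
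\end{enumerate}

\subsection{Blow-up}
\begin{dfn}
A \emph{blow-up sequence} is a sequence of minimal triples $(\psi_j,G_j,u_j)$ in $B_{R_j}$ with $R_j\to\infty$, $[G_j]\to0$, $G_j(0)=0$ and $\sup_j|\psi_j(0)|<\infty$. With $\tau_j$ a unit tangent to $K_j$, put
\[
\mu_j=|\nabla u_j|^2\LL^2,\qquad \sigma_j=\HH^1\mres K_j,\qquad T_j=(|\nabla u_j|^2I-2\nabla u_j\otimes\nabla u_j)\LL^2+\tau_j\otimes\tau_j\,\sigma_j .
\]
Along a subsequence $\psi_j\to\psi$, $K_j\to K$ and $(\mu_j,\sigma_j,T_j)\rightharpoonup(\mu,\sigma,T)$. We call $(\psi,K,\mu,\sigma,T)$ a \emph{limit}. It is \emph{elementary} if $\mu=0$.
\end{dfn}

Every limit satisfies
\begin{equation}\label{eq:bounds}
(\mu+\sigma)(B_r(y))\le2\pi r\quad(y\in\R^2),\qquad (\mu+\sigma)(B_r(y))\ge\eps_1r\quad(y\in K).
\end{equation}
The rescaling $u\mapsto r^{-1/2}(u(x+r\,\cdot)-G(x))$ preserves minimal triples and $[G]$. Hence translations and dilations of limits are limits. By a diagonal argument, any sequence of limits with $\psi(0)$ bounded has a subsequence that converges to a limit. In particular, blow-downs of a limit, and its blow-ups at points of $\partial U$, are limits.

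We write $Z$ for the component of $\R^2\setminus K$ that contains the interior of $O$. All other components lie in $U$. By Morrey's lemma $G_j\to0$ locally uniformly and in $W^{1,2}_\loc$. By Poincar\'e's inequality we may assume that on each component $u_j-c_j\rightharpoonup u$ in $W^{1,2}_\loc$, for constants $c_j$ that depend on the component and vanish for $Z$. A \emph{phase} is a union $W$ of components such that $u_j-c_j\to0$ strongly in $W^{1,2}_\loc(W)$ for a single sequence of constants $c_j$.

\begin{lmm}[Comparison]\label{lmm:comp}
Let $W_1,\dots,W_k$ be phases, any two of which are equal or disjoint. Let $A_1,\dots,A_k$ be disjoint bounded open sets with $\HH^1(\partial A_i)<\infty$, and suppose that $\overline A_i\subset U$ unless $Z\subset W_i$. Then, for every open set $P\subset\bigcup_i\overline A_i$,
\[
(\mu+\sigma)(P)\le\HH^1\Big(\bigcup_i(\partial A_i\setminus W_i)\Big).
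\]
\end{lmm}

\begin{thm}[Blow-up limit]\label{thm:limit}
Every limit satisfies $\mu=|\nabla u|^2\LL^2$ and $\sigma=\HH^1\mres K$.
\end{thm}

Consequently $\nabla u_j\to\nabla u$ in $L^2_\loc(\R^2)$, and each component on which $\nabla u=0$ is a phase. Moreover
\begin{equation}\label{eq:T}
T=T_u\LL^2+A\,\HH^1\mres K,\qquad T_u=|\nabla u|^2I-2\nabla u\otimes\nabla u,
\end{equation}
where the matrix $A$ is symmetric and has trace $1$.

\subsection{Classification of limits}
\begin{dfn}
Let $Z$ be the open subgraph of a concave $L$-Lipschitz function, and let $\theta(Z)\in[\theta_0,\pi]$ be the opening of its recession cone. We call $\partial Z$ a \emph{model}. If $\theta(Z)\le\frac{2\pi}3$, we also call $\partial Z\cup\{p+tn:t\ge0\}$ a model, where $p\in\partial Z$ and $n$ is the outer unit normal of a supporting line of $Z$ at $p$.
\end{dfn}

The complement of a model has two or three components. Along the boundary of each of them the oriented tangent stays in an angle of size at most $\max\{\pi-\theta_0,\frac\pi2\}$. So each component is, after a rotation, a Lipschitz epigraph with constant depending only on $L$.

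\begin{thm}[Elementary limits]\label{thm:elem}
In an elementary limit, $K$ is empty or is a model associated with the component $Z$. The constants of any two different components satisfy $|c_j-c_j'|\to\infty$.
\end{thm}

\begin{prop}[Persistence of small energy]\label{prop:pers}
For each $\eta>0$ there is $\eps>0$ with the following property. In any limit, if $x\in\partial U$ and $\mu(B_r(x))\le\eps r$, then $\mu(B_\rho(x))\le\eta\rho$ for all $\rho\le r$.
\end{prop}

\begin{thm}[Classification]\label{thm:class}
Every limit is elementary.
\end{thm}

Logically, the results of this section are proved in the order in which they are stated. Section \ref{sec:main} deduces Theorems \ref{thm:lip} and \ref{thm:holder} from them, and their proofs follow in Sections \ref{sec:decay}--\ref{sec:density}.

\section{Proof of Theorems \ref{thm:lip} and \ref{thm:holder}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:lip}}
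Let $y_j$ tend to a point of $\partial\Omega$, let $r_j\to0$, and suppose that $\dist(y_j,\partial\Omega)=O(r_j)$. By \eqref{eq:morrey}, the rescalings of $u$ with centers $y_j$ and scales $r_j$ form a blow-up sequence, with $R_j=r_j^{-1/2}$. So (i) follows from Theorem \ref{thm:class}.

For (ii), fix a small $R>0$ and let $\Gamma$ be the graph of
\[
f(t)=\min\{y_2+L'|t-y_1|:\ y\in K\cap\overline B_R\}.
\]
Then $\lip f\le L'$, $f\ge\psi$, $f(0)=0$, and no point of $K\cap\overline B_R$ lies below $\Gamma$.

\smallskip
\emph{Step 1. Let $y_j\in K\cap\Gamma$, $y_j\to0$ and $r_j\to0$. Along a subsequence, $(K-y_j)/r_j$ converges to a model with $0\in\partial Z$, and the rescaled Dirichlet energies tend locally to $0$.}

Put $\delta_j=\dist(y_j,\partial\Omega)$. If $\delta_j=O(r_j)$, we apply Theorems \ref{thm:class} and \ref{thm:elem}. The resulting model contains $0$ and does not meet $C_{L'}$, so $0\in\partial Z$.

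If $\delta_j/r_j\to\infty$, we first apply the previous case at the scales $\delta_j$. By \ref{I6}, the model coincides near $0$ with a line or propeller $K_0$, which is itself a model. By \ref{I4}, in a fixed disk $(K-y_j)/\delta_j$ is the image of $K_0$ under diffeomorphisms that tend to the identity in $C^1$. No point of $K\cap\overline B_R$ lies vertically below $y_j$. So, if $K_0$ is a propeller, $y_j$ lies on the image of one of its two lower half-lines. The limit at the scales $r_j$ is therefore a line of slope at most $L$ in absolute value, or a translate of $K_0$ with $0$ on a lower half-line. The energies vanish by \ref{I3}.

\smallskip
\emph{Step 2. $\Gamma\subset K$ near $0$.}
Suppose that $t_j\to0$ and $(t_j,f(t_j))\notin K$. Let $y^j$ realize the minimum that defines $f(t_j)$. Then $y^j\in K\cap\Gamma$ and $r_j=|t_j-y^j_1|>0$. From $y^j_2\ge-L|y^j_1|$ and $f(t_j)\le L'|t_j|$ we get $y^j\to0$. The rescalings of $\Gamma$ with center $y^j$ and scale $r_j$ pass through $(1,L')$ or $(-1,L')$, and the model of Step 1 cannot pass below the limit point. This is impossible, since $\partial Z$ is an $L$-Lipschitz graph through $0$.

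\smallskip
\emph{Step 3. The remaining part of $K$.}
We may assume that $K\setminus\Gamma$ accumulates at $0$. Put $\delta(y)=\dist(y,\Gamma)$. Given $y_j\in K\setminus\Gamma$ with $y_j\to0$, apply Step 1 at a nearest point of $\Gamma$, with $r_j=\delta(y_j)$. The rescalings of $\Gamma$ converge to the lower envelope of the model, which is $\partial Z$. The rescaled points $y_j$ converge to a point at distance $1$ from $\partial Z$. So the model has a half-line. This forces $\theta_0\le\frac{2\pi}3$, that is, $L\ge1/\sqrt3$.

On the half-line we have $\dist(p+tn,\partial Z)=t$ and $n_2\ge(1+L^2)^{-1/2}$. By \ref{I4} the convergence is $C^1$ near each point $p+tn$ with $t>0$. The sequence $y_j$ was arbitrary. Hence there are $\rho_0,c>0$ such that every $y\in(K\setminus\Gamma)\cap B_{\rho_0}$ lies on a $C^1$ arc $\Lambda_y\subset(K\setminus\Gamma)\cap B_{20\delta(y)}(y)$ with the following properties.
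\begin{enumerate}[label=(\alph*)]
\item $\Lambda_y$ contains every $z\in K\cap B_{12\delta(y)}(y)$ with $\delta(z)\ge\delta(y)/4$.
\item Its unit tangent, oriented upward, has vertical component at least $c$.
\item Moving up from $y$ one reaches $\delta=2\delta(y)$ within length $2\delta(y)$. Moving down one reaches $\delta=\delta(y)/2$ within length $\delta(y)$.
\end{enumerate}
Thus each component of $(K\setminus\Gamma)\cap B_{\rho_0}$ is a Lipschitz graph over an interval of the vertical axis.

Let $s=\rho_0/100$ and $y\in(K\setminus\Gamma)\cap B_s$, and iterate (c). The component of $y$ has its lower end on $\Gamma$, within distance $2\delta(y)$ of $y$. It also contains a point $z\in B_{5s}$ with $\delta(z)=s$. By (a), any two such points $z$ lie in the same component. So $(K\setminus\Gamma)\cap B_s$ lies in a single component. Letting $y\to0$ shows that its lower end is $0$, and we take its closure as $\Lambda$. \qed

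\subsection{Proof of Theorem \ref{thm:holder}}
We need a lemma on a differential inequality.

\begin{lmm}\label{lmm:ode}
Let $\alpha\in(0,1]$ and $p=\frac1{1+\alpha}$. Near $0$, let $\psi\in C^{1,\alpha}$, $f\in C^1$ and $h=f-\psi\ge0$, with $h(0)=0$. Suppose that on $\{h>0\}$ the function $f$ is $C^2$ and $|f''|\le Ch^{1-2p}$. Then $f\in C^{1,\alpha}$ near $0$.
\end{lmm}

\begin{proof}
We claim that $|h'|\le Mh^{1-p}$ near $0$, for a large constant $M\ge1$. At zeros of $h$ we have $h'=0$. Suppose that $H=h(t_0)>0$ and, after a reflection, that $h'(t_0)=-m$ with $m>MH^{1-p}$. Let $[t_0,t_1)$ be the maximal interval on which $h>0$ and $h'<-m/2$. Its length is at most $2H/m\le2H^p$, so it stays in the domain if $t_0$ is small. Since $p\alpha=1-p$,
\[
|h'(t_1)-h'(t_0)|\le\frac{2C}m\int_0^Hs^{1-2p}\dd s+C(2H^p)^\alpha\le C'(M^{-2}+M^{-1})m\le\frac m4 .
\]
By maximality $h(t_1)=0$, while $h'(t_1)\ne0$. This contradiction proves the claim, and shows that $h^p$ is $M$-Lipschitz.

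Now let $h(s)\le h(t)$ and $s\neq t$. If $2M|s-t|\le h(t)^p$, then $h$ is comparable to $h(t)$ between $s$ and $t$, and
\[
|f'(s)-f'(t)|\le Ch(t)^{1-2p}|s-t|\le C|s-t|^{\frac1p-1}=C|s-t|^\alpha .
\]
Otherwise $|h'(s)|+|h'(t)|\le C|s-t|^\alpha$ by the claim, and we use $\psi\in C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
(i) Take $x=0$ and $T_x\partial\Omega=\{x_2=0\}$. Theorem \ref{thm:lip} applies with $L$ and $L'$ arbitrarily small. So $K$ is the graph of a function $f\ge\psi$ whose Lipschitz constant on $(-t,t)$ tends to $0$ with $t$.

Put $h=f-\psi$, and let $y=(t,f(t))$ with $t$ small and $h(t)>0$. Then $d(y,h(t)/2)$ is small by Theorem \ref{thm:lip}(i). By \ref{I4} and \ref{I5}, $K\cap B_{h(t)/4}(y)$ is a smooth arc with uniformly bounded rescaled $C^{1,\alpha_0}$ norm. At each point of $K\cap\partial\Omega$ we can repeat the argument used at $0$. It shows that $f'$ exists and is continuous there. Hence $f\in C^1$.

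(ii) Constants may now depend on the minimizer. Schauder estimates for the homogeneous Neumann problem give, for $y$ as above,
\begin{equation}\label{eq:schauder}
|\nabla u^\pm(y)|\le Ch(t)^{-1}\osc_{B_{h(t)/4}(y)}u^\pm .
\end{equation}
Write $g(t)$ for $g(t,\psi(t))$, and put $m(t)=\sup\{|u(t,s)-g(t)|:\psi(t)<s<f(t)\}$. We claim that, near $0$,
\begin{equation}\label{eq:osc}
m(t)\le Ch(t)^\beta .
\end{equation}
Choose $t_0$ so that $|f'|,|\psi'|\le\frac1{32}$ on $(-2t_0,2t_0)$. Let $|t|\le t_0$ and $H=h(t)>0$. On $Q=\{|x_1-t|<8H,\ \psi(x_1)<x_2<f(x_1)\}$ consider the harmonic function
\[
b(x)=\cosh\Big(\frac{x_1-t}{2H}\Big)\sin\Big(\frac{x_2-\psi(t)+H}{2H}\Big).
\]
The argument of the sine lies in $[\frac38,\frac98]$. Hence $b>0$ in $Q$, $b\ge4$ on the vertical sides, and the outer normal derivative of $b$ is positive on the upper side. There $u$ satisfies the homogeneous Neumann condition, and on the lower side $u=g$. The maximum principle gives $|u-g(t)|\le CH^\beta+\frac b4\max_\pm m(t\pm8H)$ in $Q$. In particular,
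\[
m(t)\le Ch(t)^\beta+\tfrac14\max_\pm m(t\pm8H),\qquad \tfrac12H\le h(t\pm8H)\le\tfrac32H .
\]
Start from $|t|\le t_0/2$ and iterate. The function $m$ is bounded, and the error terms sum to at most $CH^\beta$. If the iteration leaves $[-t_0,t_0]$ after $k$ steps, then $16(\frac32)^kH\ge t_0/2$, so $4^{-k}\le CH$. This proves \eqref{eq:osc}. By \eqref{eq:schauder}, $|\nabla u^-|\le Ch^{\beta-1}$ on $K\cap\Omega$.

The function $u^+$ solves the homogeneous Neumann problem above a $C^1$ graph. After flattening and even reflection, it solves a divergence form equation with coefficients as close to the identity as we wish. So it is H\"older continuous near $0$ with any given exponent less than $1$. If $\beta<1$, then \eqref{eq:schauder} gives $|\nabla u^+|\le Ch^{\beta-1}$, and \eqref{eq:EL} yields
\begin{equation}\label{eq:curv}
|f''|\le Ch^{2\beta-2}\qquad\text{on }\{h>0\}.
\end{equation}
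With $p=\frac1{1+\alpha}$, the inequality $\alpha\le\frac{2\beta-1}{3-2\beta}$ is equivalent to $2\beta-2\ge1-2p$. So Lemma \ref{lmm:ode} proves (ii) for $\beta<1$.

In all cases, then, $f'$ is H\"older continuous, and $\nabla u^+$ is bounded near $0$ by Schauder estimates. Hence \eqref{eq:curv} also holds for $\beta=1$, and Lemma \ref{lmm:ode} applies again.
\end{proof}

\section{Decay results and proof of Proposition \ref{prop:pers}}\label{sec:decay}

\subsection{An inequality on circles}
This subsection uses only the definition of a minimal triple. Put $\kappa=1-\frac{\theta_0}{2\pi}<1$. For an arc $J\subset\partial B_\rho$ and $w\in W^{1,2}(J)$, Wirtinger's inequality gives $\|w\|_{L^2(J)}\le2\kappa\rho\|\partial_\tau w\|_{L^2(J)}$ in each of these cases:
\begin{itemize}
\item $J$ has angle at most $2\pi-\theta_0$, and $w$ has mean zero or vanishes at both ends;
\item $J$ has angle at most $\pi-\frac{\theta_0}2$, and $w$ vanishes at one end.
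\end{itemize}
In these cases
\begin{equation}\label{eq:wirt}
\int_Jw\,\partial_\nu u\le\kappa\rho\int_J\big(|\partial_\tau w|^2+|\partial_\nu u|^2\big).
\end{equation}
We write $D(\rho)=\int_{B_\rho}|\nabla u|^2$ and $H(\rho)=\int_{B_\rho}|\nabla G|^2$.

\begin{lmm}\label{lmm:bonnet}
There are $\lambda>1$ and $C$ with the following property. Let $b\ge0$ and let $I\subset(s,1)$ be measurable. Suppose that, for a.e.\ $\rho\in I$,
\begin{equation}\label{eq:good}
\int_{\partial B_\rho}(u-G)\,\partial_\nu u\le\kappa\rho\int_{\partial B_\rho}\big(|\partial_\tau(u-G)|^2+|\partial_\nu u|^2\big)+b .
\end{equation}
Then $D(s)\le\exp\big(-\lambda\int_I\frac{\mathrm d\rho}\rho\big)D(1)+C(H(1)+b)$.
\end{lmm}

\begin{proof}
Use \eqref{eq:outer} with $w=u-G$ and Young's inequality. Since $\kappa<1$, there are $\lambda>1$ and $C$ such that $\lambda D\le\rho(D+CH)'+C(H+b)$ a.e.\ on $I$. The function $F=D+CH-2C(H(1)+b)$ is absolutely continuous and nondecreasing. It satisfies $F(1)\le D(1)$, and $\lambda F\le\rho F'$ a.e.\ on $I$. If $F(s)\le0$ we are done. Otherwise we integrate $(\log F)'$.
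\end{proof}

\subsection{Decay of the energy and of the inverse jump}
Fix $c>0$ so that, for every model, each complementary component that meets $\overline B_{1/2}$ contains a disk of radius $3c$ lying in $B_1$. For a minimal triple, let $\mathcal D(x,r)$ be the family of disks $B_{cr}(y)$ with $B_{2cr}(y)\subset B_r(x)\setminus K$. Write $u_B$ for the mean of $u$ on $B$, and put
\[
\iota(x,r)=\sup\Big\{\frac{\sqrt r}{|u_B-u_{B'}|}:\ B,B'\in\mathcal D(x,r),\ |u_B-u_{B'}|\ge\sqrt r\Big\},\qquad\sup\emptyset=0 .
\]

\begin{lmm}\label{lmm:decay}
There are $\vartheta\in(0,1)$, $C$, and for each $\eta>0$ a number $\eps\in(0,1)$, with the following property. If $x\in\partial U$, $B_{r/\eps}(x)\subset B_R$, $[G]\le\eps$ and $d(x,r/\eps)\le\eps^2$, then
\[
\iota(x,r)\le\eta,\qquad (d+\iota)(x,\vartheta r)\le\tfrac12(d+\iota)(x,r)+C[G].
\]
\end{lmm}

\begin{proof}
We rescale to $x=0$, $r=1$ and argue by contradiction. It suffices to consider a blow-up sequence with $0\in\partial U_j$ and an elementary limit, and to prove both conclusions for large $j$ along a subsequence, with $\vartheta$ and $C$ depending only on $L$. We take $\vartheta\le\frac1{100}$ and fix it at the end.

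By Theorem \ref{thm:elem}, $K$ is empty or a model, and $0\in\overline Z$. Let $W_0=Z,W_1,\dots$ be the components that meet $\overline B_{1/2}$, with constants $c^0_j=0,c^1_j,\dots$. Put $M_j=\min_{i\ne k}|c^i_j-c^k_j|$, with $M_j=\infty$ if there is only one such component. Then $M_j\to\infty$. The disks of $\mathcal D_j(0,1)$ and $\mathcal D_j(0,\vartheta)$ stay away from $K$. So the mean of $u_j$ on each of them is within $o(1)$ of the constant of its component. Hence, for large $j$,
\begin{equation}\label{eq:iota}
\iota_j(0,1)=o(1),\qquad \iota_j(0,1)\ge\frac1{2M_j},\qquad \iota_j(0,\vartheta)\le\frac{2\sqrt\vartheta}{M_j}\le\frac1{5M_j}.
\end{equation}

\smallskip
\emph{Step 1. Circles and the limit.}
Let $\eta_0>0$ be small. We claim that there is an open set $X\subset(0,\infty)$ with $\int_X\mathrm d\rho/\rho\le C(\eta_0)$ such that, for $\rho\notin X$, one of the following holds.
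\begin{itemize}
\item $\partial B_\rho\subset Z$.
\item $\partial B_\rho$ meets $\partial Z$ twice and the half-line at most once. At these points $K$ makes an angle at most $\eta_0$ with the radial direction. The arc $Z\cap\partial B_\rho$ has angle at most $\pi+\frac{\theta_0}4$.
\end{itemize}
We may assume that $K\ne\emptyset$. Let $q$ be a point of $\partial Z$ closest to $0$. Cut $K$ at $q$, at the junction $p$ if there is one, and at no more than $C/\eta_0$ other points, so that the tangent turns by at most $\eta_0/2$ on each piece. Let $X$ be the union of the intervals $(|z|/A,A|z|)$ over the cut points $z$, where $A=A(L,\eta_0)$ is large.

Let $\rho\notin X$. If $\rho\le|q|/A$, the circle lies in $Z$. Otherwise $|q|\le\rho/A$; let $y\in K\cap\partial B_\rho$. If $y\in\partial Z$, the part of this Lipschitz graph between $q$ and $y$ lies in $B_{C\rho}$, so all its cut points lie in $\overline B_{\rho/A}$. If $y$ is on the half-line, then $|p|\le|y|$ because $0\in\overline Z$, and so $|p|\le\rho/A$. In both cases the piece containing $y$ starts in $\overline B_{\rho/A}$. Its tangent at $y$ is therefore within $\eta_0$ of the outward radial direction. In particular, each branch crosses the circle only once. Finally, $Z$ lies in a half-plane whose boundary passes through $q$, which gives the bound on the angle.

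\smallskip
\emph{Step 2. Good circles for $u_j$.}
Let $Y=[\vartheta,\frac12]\setminus X$. Let $N(\rho)\le3$ and $N_j(\rho)$ count the points of $K$ and of $K_j$ on $\partial B_\rho$. Pass to a subsequence such that, for a.e.\ $\rho$, we have $\int_{\partial B_\rho}|\nabla u_j|^2\to0$ and $u_j-c^i_j\to0$ a.e.\ on $W_i\cap\partial B_\rho$.

For such $\rho\in Y$, the oscillation of $u_j$ on each arc of $\partial B_\rho\setminus K_j$ tends to $0$. The arcs of $\partial B_\rho\setminus K$ lie in different components, whose constants diverge from one another. So every point of $K\cap\partial B_\rho$ is a limit of points of $K_j\cap\partial B_\rho$, and $\liminf N_j\ge N$. On the other hand, the coarea formula and Theorem \ref{thm:limit} give
\[
\limsup_j\int_YN_j\frac{\mathrm d\rho}\rho\le\int_{K\cap\{|x|\in Y\}}\frac{\mathrm d\HH^1}{|x|}\le\frac1{\cos\eta_0}\int_YN\frac{\mathrm d\rho}\rho .
\]
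It follows that $\limsup_j\int_Y|N_j-N|\,\mathrm d\rho/\rho\le3(\frac1{\cos\eta_0}-1)\log\frac1\vartheta$.

Let $I_j$ be the set of $\rho\in Y$ for which the components of $\partial B_\rho\setminus K_j$ can be labelled $J_i$, with distinct indices $i$, so that:
\begin{itemize}
\item $|u_j-c^i_j|\le1$ on $J_i$;
\item $J_0$ contains $C_L\cap\partial B_\rho$, and is either the whole circle or an arc of angle at most $\pi+\frac{\theta_0}2$.
\end{itemize}
For a.e.\ $\rho\in Y$ and all large $j$, the equality $N_j(\rho)=N(\rho)$ implies $\rho\in I_j$. Therefore, for large $j$,
\begin{equation}\label{eq:Ij}
\int_{I_j}\frac{\mathrm d\rho}\rho\ge\Big(4-\frac3{\cos\eta_0}\Big)\log\frac1\vartheta-C(\eta_0).
\end{equation}
We fix $\eta_0$ so that $\lambda'=\lambda(4-3/\cos\eta_0)>1$.

\smallskip
\emph{Step 3. The fluxes.}
Take $j$ large, so that $|G_j|\le1$ in $B_1$, and take $\rho\in I_j$ outside a null set. We drop the index $j$. Put $q_i=\int_{J_i}\partial_\nu u$, with $q_i=0$ if the label $i$ is not used. Let $c'<c''$ be two consecutive values among the constants $c^i$, and set
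\[
(a,b)=(c'+1,c''-1),\qquad\chi(t)=\int_0^t\mathbf 1_{(a,b)},\qquad\Delta=\int_{B_\rho\cap\{a<u<b\}}|\nabla u|^2 .
\]
The function $u$ omits the interval $(a,b)$ on $\partial B_\rho$ and on $O\cap B_1$. For $t\in(a,b)$ we may thus replace $u$, inside $B_\rho$, by $a$ on $\{a<u\le t\}$ and by $b$ on $\{t<u<b\}$. Minimality gives $\Delta\le\HH^1(B_\rho\cap\partial^*\{u>t\}\setminus S_u)$. Averaging in $t$ with the coarea formula, we get $\Delta\le\sqrt{\pi\Delta}/(b-a)$. Together with \eqref{eq:outer} for $w=\chi(u)$, this gives
\begin{equation}\label{eq:flux}
0\le\sum_i\chi(c^i)q_i=\Delta\le\frac{\pi}{(b-a)^2}.
\end{equation}
Here $\chi(c^i)$ equals $\pm(b-a)$, with a fixed sign, if $(a,b)$ separates $c^i$ from $0$, and vanishes otherwise. So the total flux of the arcs separated from $0$ by a given gap is $O(M^{-3})$. Taking differences, $|q_i|\le CM^{-3}$ for each $i\ne0$. The sum of $\chi(c^i)$ over all gaps is $c^i+O(1)$, and so is the mean $m_i$ of $u-G$ on $J_i$. Summing \eqref{eq:flux} over the gaps gives
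\[
\sum_{i\ne0}m_iq_i\le CM^{-2}.
\]

\smallskip
\emph{Step 4. Conclusion.}
For $i\ne0$ the arc $J_i$ avoids $C_L$, so \eqref{eq:wirt} applies to $u-G-m_i$. On $J_0\cap C_L$ we have $u-G=0$. The rest of $J_0$ is one arc of angle $2\pi-\theta_0$, or two arcs of angle at most $\pi-\frac{\theta_0}2$, and there \eqref{eq:wirt} applies to $u-G$. Hence \eqref{eq:good} holds on $I_j$ with the error $CM_j^{-2}$. Lemma \ref{lmm:bonnet} and \eqref{eq:Ij} give
\[
d_j(0,\vartheta)\le C\vartheta^{\lambda'-1}d_j(0,1)+C\vartheta^{-1}\big([G_j]+M_j^{-2}\big).
\]
Fix $\vartheta$ with $C\vartheta^{\lambda'-1}\le\frac12$. For large $j$ we have $C\vartheta^{-1}M_j^{-2}\le\frac1{20M_j}$, and \eqref{eq:iota} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pers}}
Let $\eps_2$ be the number given by Lemma \ref{lmm:decay} for the value $1$ of its parameter, and put $\eta'=\vartheta\min\{\eta,\eps_2^2\}$. Let $\eps_3\le\min\{\eps_2,\eta'/2\}$ be admissible in that lemma for the value $\eta'/2$.

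Consider a minimal triple with $x\in\partial U$, $d(x,r)\le\eps_3^2$ and $[G]$ small. Put $r_k=\vartheta^k\eps_3r$. Then $d(x,\rho)\le\eta'/2$ for $\rho\in[r_0,r]$, and $(d+\iota)(x,r_0)\le\eta'$. Suppose that $(d+\iota)(x,r_i)\le\eta'$ for all $i\le k$. Then $d(x,\rho)\le\eta'/\vartheta\le\eps_2^2$ for all $\rho\in[r_k,r]$, in particular for $\rho=r_k/\eps_2$. Lemma \ref{lmm:decay} gives $(d+\iota)(x,r_{k+1})\le\eta'/2+C[G]\le\eta'$. By induction $d(x,\rho)\le\eta$ for all $\rho\le r$.

We apply this to a blow-up sequence, at points $x_j\in\partial U_j$ with $x_j\to x$. The proposition follows with $\eps=\eps_3^2/2$. \qed

\section{Classification of blow-up limits}

\subsection{Convexity}
\begin{lmm}\label{lmm:convex}
In a limit, let $W$ be a component of $\R^2\setminus K$ on which $\nabla u=0$. Let $\Pi$ be open and convex, with $\Pi\subset U$ unless $W=Z$. Then the components of $W\cap\Pi$ are convex. In particular, if $\nabla u=0$ on $Z$ and $K\ne\emptyset$, then $Z$ is the subgraph of a concave $L$-Lipschitz function.
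\end{lmm}

\begin{proof}
By induction along polygonal paths, it suffices to show that a closed triangle with two sides in $W\cap\Pi$ lies in $W$. Enclose it in a slightly larger open triangle $A\Subset\Pi$ that still has two sides in $W$. Since $K$ is rectifiable, we can choose the third side $\ell$ so that $\HH^1(K\cap\ell)=0$ and the tangent to $K$ is a.e.\ not parallel to $\ell$. By Lemma \ref{lmm:comp},
\[
\HH^1(K\cap A)\le(\mu+\sigma)(A)\le\HH^1(\ell\setminus W).
\]
The perpendicular to $\ell$ from a point of $\ell\setminus(W\cup K)$ reaches one of the other two sides, so it meets $K\cap A$. Thus the orthogonal projection of $K\cap A$ covers almost all of $\ell\setminus W$. This projection strictly decreases the length of $K\cap A$, unless that length is zero. Hence all three quantities above vanish, and $K\cap A=\emptyset$ by \eqref{eq:bounds}.

For the last assertion, note that the recession cone of the convex set $Z$ contains $C_L$.
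\end{proof}

\subsection{Proof of Theorem \ref{thm:elem}}
Assume that $K\ne\emptyset$. All components are phases, and $Z$ is as in Lemma \ref{lmm:convex}. Translate so that $0\in\partial Z$. Put
\[
\ell(R)=\HH^1(K\cap B_R)\le2\pi R,\qquad N(R)=\HH^0(K\cap\partial B_R).
\]
For large $R$ the circle $\partial B_R$ meets $\partial Z$ exactly twice, and the arc $Z\cap\partial B_R$ has angle at least $\theta(Z)$. Let $N_0=3$ if $\theta(Z)\le\frac{2\pi}3$, and $N_0=2$ otherwise. In both cases $\omega=(2\pi-\theta(Z))/N_0<\frac{2\pi}3$.

We use Lemma \ref{lmm:comp} as follows. Suppose that a network divides the plane into regions, one for each arc of $\partial B_R\setminus K$. Translate it upward so that the region of the arc $Z\cap\partial B_R$ contains $\overline Z\cap\overline B_R$. Let the sets $A_i$ be the intersections of the translated regions with $P=B_R$, and let $W_i$ be the component that contains the $i$-th arc. Since $O\subset\overline Z$, the hypotheses of the lemma hold.

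\smallskip
\emph{Step 1. There is $\delta>0$ such that $\ell(R)\le(N(R)-\delta)R$ for all large $R$ with $N(R)>N_0$.}
This is clear if $N(R)\ge7$. Otherwise, one of the $N(R)-1\ge N_0$ arcs outside $\overline Z$ has angle at most $\omega$. Draw the half-lines from $0$ through the points of $K\cap\partial B_R$. Replace the two radii that bound the short arc by the Steiner tree of their three endpoints. This saves a length of at least $2\delta R$, with $\delta=\delta(\omega)>0$.

The region of $Z\cap\partial B_R$ contains the open recession cone of $Z$, so a translation by $o(R)$ suffices. It changes the length of the network in $\overline B_R$ by $o(R)$, and the sets $\partial B_R\cap\partial A_i\setminus W_i$ have length $o(R)$. Lemma \ref{lmm:comp} gives the claim.

\smallskip
\emph{Step 2. The shape of $K$.}
By the coarea formula $\ell'\ge N$ a.e. If $N(R)>N_0$ for a.e.\ large $R$, then $(\ell/R)'\ge\delta/R$, which contradicts $\ell\le2\pi R$. So there are arbitrarily large $R$ with $N(R)\le N_0$. By \ref{I6} we may also assume that, outside $\overline Z$, the circle crosses $K$ transversally at interior points of segments.

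If $N(R)=2$, use the network $\partial Z$ and let the translation tend to $0$. We obtain $\ell(R)\le\HH^1(\partial Z\cap B_R)$. By \eqref{eq:bounds}, $K=\partial Z$ in $B_R$.

If $N(R)=3$, let $q$ be the third point, and let $p\in B_R$ be its projection onto the convex set $\overline Z$. Use the network formed by $\partial Z$ and the half-line from $p$ through $q$. We obtain
\[
\HH^1(K\cap B_R\setminus\overline Z)\le|q-p| .
\]
The component of $K\cap\overline B_R$ that contains $q$ must meet $\partial Z$. Otherwise its farthest point from $q$ would lie in $B_R\setminus\overline Z$, contrary to \ref{I6}. This component is a continuum of finite length, so it contains an arc from $q$ to $\partial Z$. That arc must be the segment $[q,p]$, and $K=\partial Z\cup[p,q]$ in $B_R$.

Letting $R\to\infty$, we find that $K$ is a model.

\smallskip
\emph{Step 3. The constants.}
Any two components have an unbounded common boundary. They blow down to two sectors that share a half-line. Suppose that $c_j-c'_j$ is bounded along a subsequence. Replace $u_j$ by $s_j^{-1/2}u_j(s_j\,\cdot)$, where $s_j\to\infty$ slowly. This blow-up sequence converges to the blow-down, and the union $W$ of the two sectors is now a phase. Let $A$ be a small disk centered on the common half-line. If neither sector is $Z$, we can take $\overline A\subset U$. Lemma \ref{lmm:comp} gives $\sigma(A)\le\HH^1(\partial A\setminus W)=0$, a contradiction. \qed

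\subsection{Proof of Theorem \ref{thm:class}}
Call a point $x\in\partial U$ \emph{singular} for a limit if $\liminf_{r\downarrow0}\mu(B_r(x))/r>0$. Since $\mu\ll\LL^2$, the singular points form an $\HH^1$-null set. If $x\in\partial U$ is not singular, Proposition \ref{prop:pers} gives
\begin{equation}\label{eq:nonsing}
\mu(B_{r_k}(x_k))/r_k\to0\qquad\text{whenever }x_k\in\partial U,\ x_k\to x,\ r_k\to0 .
\end{equation}
Call a limit \emph{bad} if $0$ is a singular point and $\diverg T=0$ in $\R^2\setminus\{0\}$. A blow-up of a bad limit at any singular point is again bad. We shall use that $\diverg T_u=0$ is the Cauchy--Riemann system for $(\partial_1u-i\partial_2u)^2$.

\smallskip
\emph{Step 1. If some limit is not elementary, there is a bad limit.}
Let $\xi\in-C_L$, let $0\le\varphi\in C_c^\infty(\R^2)$, and put $\Phi_t(x)=x+t\varphi(x)\xi$ for small $t>0$. Then $\Phi_t^{-1}(O_j)\subset O_j$, so $G_j+(u_j-G_j)\circ\Phi_t^{-1}$ is a competitor for $u_j$. Since $\nabla G_j\to0$ in $L^2_\loc$, a change of variables gives
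\[
0\le t\int(\xi\otimes\nabla\varphi):\mathrm dT_j+C_{\varphi,\xi}\,t^2+o(1)\qquad\text{as }j\to\infty .
\]
Let $j\to\infty$ and then $t\to0$. We find that $-\xi\cdot\diverg T$ is a nonnegative measure. Taking for $\varphi$ a cutoff function of $B_R$ and using $|T|(B_{2R})\le CR$, we see that its total mass is finite. Two independent choices of $\xi$ show that $\diverg T$ is a finite measure.

Rescaling at scale $R$ pushes this measure forward under $x\mapsto x/R$. So every blow-down satisfies $\diverg T=0$ outside the origin. Now let $\mu\ne0$, and translate so that $0\in\partial U$. By Proposition \ref{prop:pers}, $\liminf_{R\to\infty}\mu(B_R)/R>0$. Hence every blow-down is bad.

\smallskip
\emph{Step 2. We may assume that $Z$ is a convex sector with vertex $0$.}
In a bad limit, $(\partial_1u-i\partial_2u)^2$ is holomorphic on the connected set $Z\setminus\{0\}$, by \eqref{eq:T}. It vanishes in the interior of $O$. So $\nabla u=0$ on $Z$, and $Z$ is convex by Lemma \ref{lmm:convex}. Since $0$ is singular, $0\in\partial Z$. A blow-up at $0$ replaces $Z$ by its tangent cone. From now on all bad limits are of this type. This property is preserved by blow-ups at singular points, all of which lie on $\partial Z$.

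\smallskip
\emph{Step 3. Crossing a segment.}
Let $y\ne0$ be the center of a disk with a diameter $\ell\subset K$. Suppose that one of the two open half-disks avoids $K$ and that $\nabla u=0$ on it. Suppose also that either $y\in U$, or $y\in\partial U$ is not singular and the half-disk lies in $Z$. We claim that $y$ is \emph{flat}, by which we mean that $K=\ell$ and $\nabla u=0$ near $y$.

Suppose that $z_k\in K\setminus\ell$ tend to $y$. Rescale with center $z_k$ and scale $\delta_k=\dist(z_k,\ell)$. Along a subsequence, the limit set contains a line and a point outside that line. If $\dist(z_k,\partial U)/\delta_k\to\infty$, a diagonal argument shows that this contradicts \ref{I3}. If this ratio is bounded, then $y\in\partial U$, and by \eqref{eq:nonsing} we obtain an elementary limit in which $Z$ is a half-plane. This contradicts Theorem \ref{thm:elem}. So $K=\ell$ near $y$.

Let $\nu$ and $\tau$ be the unit normal and tangent of $\ell$. Test $\diverg T=0$ with the fields $s\,\chi\big((x-y)\cdot\nu/s\big)X(x)$, where $X$ is supported near $y$ and $\chi\in C_c^\infty(\R)$ satisfies $\chi(0)=0$, $\chi'(0)=1$. Letting $s\to0$ gives $A\nu=0$ in \eqref{eq:T}. Thus $A=\tau\otimes\tau$, and the singular part of $T$ is divergence free near $y$. So is $T_u$. Hence $(\partial_1u-i\partial_2u)^2$ is holomorphic near $y$. It vanishes on a half-disk, so it vanishes near $y$.

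\smallskip
\emph{Step 4. Producing a sector.}
Let $p\in\partial Z$ be a singular point, and let $I\subset K$ be an open segment of flat points with endpoint $p$. Fix a side of $I$ that does not lie in $Z$. We claim that in every blow-up at $p$, some component of $\R^2\setminus K$ is a sector on which $\nabla u=0$, adjacent on the chosen side to the half-line spanned by $I$.

Take a small disk $B$ centered at $p$, so that $B\setminus\overline Z\subset U$ is a circular sector. Let $W$ be the component of $B\setminus K$ adjacent to $I$ on the chosen side. By analyticity, $\nabla u=0$ on the component of $\R^2\setminus K$ that contains $W$. Put $W^*=\{y\in W:(p,y]\subset W\}$.

Let $\Pi\subset B\setminus\overline Z$ be a convex open circular sector with vertex $p$. By Lemma \ref{lmm:convex} the components of $W\cap\Pi$ are convex. So any component with $p$ in its closure is contained in $W^*$. Choosing $\Pi$ with one side along $I$ shows that $W^*\ne\emptyset$. Every point of $W$ lies in a component of some $W\cap\Pi$, and a component that meets $W^*$ has $p$ in its closure. So $W^*$ is open and closed in $W$, and $W^*=W$.

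The sets $(W-p)/s$ therefore increase to an open sector as $s\downarrow0$. This sector avoids the limit set $K$, and $\nabla u=0$ on it. Its boundary points lie outside $(W-p)/s$ and are limits of points of $(W-p)/s$. So they belong to the limit set $K$. This proves the claim.

\smallskip
\emph{Step 5. Conclusion.}
Consider one of the two open half-lines of $\partial Z$. By Step 3, each of its points is flat or singular. The flat points form a relatively open set of full measure. Let $I$ be a maximal interval of flat points, and let $p$ be its endpoint closer to the origin, possibly $p=0$. Then $p$ is singular. Step 4 gives a bad limit with a sector $S_1$ adjacent to $Z$.

Suppose that a bad limit has consecutive sectors $Z,S_1,\dots,S_k$ among its components, with $\nabla u=0$ on each. If their closures cover the plane, then $\mu=0$, which is impossible. Otherwise the far side of $S_k$ is an open half-line in $\R^2\setminus\overline Z\subset U$. By Step 3 it consists of flat points. Step 4 with $p=0$ gives a bad limit with the same sectors and one more.

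This can be repeated indefinitely, and each repetition adds a half-line from the origin to $K$. This contradicts $\HH^1(K\cap B_1)\le2\pi$. So there is no bad limit, and the theorem follows from Step 1. \qed

\section{Proof of Lemma \ref{lmm:comp} and Theorem \ref{thm:limit}}

\begin{proof}[Proof of Lemma \ref{lmm:comp}]
For each phase $W$ in the list, put $a^W_j=G_j$ if $Z\subset W$. Otherwise let $a_j^W$ be the constant of $W$. Then $u_j-a^W_j\to0$ in $W^{1,2}_\loc(W)$. Take $\zeta_W\in C_c^\infty(W)$ equal to $1$ on an open set $W'\Subset W$, and define
\[
w_j=a_j^{W_i}\ \text{ on }A_i,\qquad w_j=u_j+\sum_W\zeta_W(a^W_j-u_j)\ \text{ elsewhere}.
\]
For large $j$ we have $w_j=G_j$ on $O_j$, so $w_j$ is a competitor.

Let $x\in\bigcup_i\partial A_i$, and suppose that $x\in W_i'$ for every $i$ with $x\in\partial A_i$. Then these $W_i$ are all the same phase $W$, and $w_j=a^W_j$ a.e.\ near $x$. Hence
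\[
S_{w_j}\subset(K_j\setminus P)\cup\bigcup_i(\partial A_i\setminus W_i').
\]
The Dirichlet energy of $w_j$ exceeds that of $u_j$ outside $P$ by at most $o(1)$. By minimality, $(\mu_j+\sigma_j)(P)\le\HH^1(\bigcup_i(\partial A_i\setminus W_i'))+o(1)$. Let $j\to\infty$ and then $W'\uparrow W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
In $U$ the statement is \ref{I2}, and in the interior of $O$ it is trivial. By \eqref{eq:bounds}, the restrictions of $\mu$ and $\sigma$ to $\partial U$ have bounded densities $a$ and $b$ with respect to $\HH^1$. Clearly $b=0$ outside $K$.

Blow up at an $\HH^1$-generic point $x\in\partial U$. We obtain a limit in which $U$ is a half-plane, $\mu=a\HH^1\mres\partial U$ and $\sigma=b\HH^1\mres\partial U$, with constants $a=a(x)$ and $b=b(x)$. By \eqref{eq:bounds}, the new set $K$ lies in $\partial U$, and $a+b>0$ if $x$ belonged to the original set $K$. It therefore suffices to show that $a+b>0$ implies $(a,b)=(0,1)$. We use coordinates in which $U=\{x_2>0\}$.

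Suppose that $K\ne\partial U$. Then $Z=\R^2\setminus K$ and $u_j\to0$ in $L^2_\loc(Z)$. Testing minimality with $\zeta^2(u_j-G_j)$, where $\zeta\in C_c^\infty(Z)$, gives $\mu(Z)=0$. Also $\sigma(Z)=0$, so $a=b=0$.

Hence $K=\partial U$, and both half-planes are phases. Apply Lemma \ref{lmm:comp} with $A_1=(-1,1)\times(-t,t)$ and $W_1=Z$, and let $t\to0$. We get $a+b\le1$.

Let $c_j$ be the constants of $U$, and suppose that they are bounded along a subsequence. For $s_j\to\infty$ slowly, the functions $s_j^{-1/2}u_j(s_j\,\cdot)$ have the same limits $K$, $\mu$ and $\sigma$, and $\R^2\setminus K$ is a single phase for them. Lemma \ref{lmm:comp} with $A_1=B_1$ then gives $a+b=0$. So $|c_j|\to\infty$.

By harmonicity, $u_j-c_j\to0$ uniformly on $[-1,1]\times\{1\}$. If $|t|\le1$ and the segment $\{t\}\times[-1,1]$ avoids $K_j$, the integral of $|\partial_2u_j|^2$ over it is thus at least $\frac12(|c_j|-1)^2$, for large $j$ and a.e.\ such $t$. So the measure of the set of these $t$ tends to $0$. It follows that $\sigma([-1,1]^2)\ge2$, that is, $b\ge1$.
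\end{proof}

\section{Energy and density bounds}\label{sec:density}

\begin{lmm}\label{lmm:small}
There are $\varsigma,\eps_0\in(0,1)$ and $C$ such that, if $x\in\partial U$, $B_r(x)\subset B_R$ and $e(x,r)\le\eps_0$, then
\[
e(x,\varsigma r)\le\frac12e(x,r)+\frac Cr\int_{B_r(x)}|\nabla G|^2 .
\]
\end{lmm}

\begin{proof}
Take $x=0$ and $r=1$. Let $s>0$ be small, and put $\eps_0=\frac s{4(1+L)^2}$ and $\varsigma=2\eps_0$. Let $I$ be the set of $\rho\in(s,1)$ with $S_u\cap\partial B_\rho=\emptyset$. Then $\int_I\mathrm d\rho/\rho\ge\log\frac1s-1$. For a.e.\ $\rho\in I$ the function $u-G$ belongs to $W^{1,2}(\partial B_\rho)$ and vanishes on $C_L$. So \eqref{eq:wirt} gives \eqref{eq:good} with $b=0$. By Lemma \ref{lmm:bonnet},
\[
D(s)\le Cs^\lambda D(1)+CH(1).
\]

The map $\Psi(y)=(y_1,y_2+\psi(y_1))$ is $(1+L)$-bi-Lipschitz. Put $w=(u-G)\circ\Psi$ and $s'=s/(1+L)$. Then $w=0$ on $\{y_2<0\}$ and $\HH^1(S_w\cap B_{s'})\le s'/4$. So there is $\rho\in(s'/2,s')$ such that $w\in W^{1,2}(\partial B_\rho)$ and $\rho\int_{\partial B_\rho}|\nabla w|^2\le4\int_{B_{s'}}|\nabla w|^2$.

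The $1$-homogeneous extension $\tilde w$ of this trace vanishes on the lower half-disk. Its Dirichlet energy is at most $C\rho\int_{\partial B_\rho}|\nabla w|^2$. Replace $u$ by $G+\tilde w\circ\Psi^{-1}$ in $\Psi(B_\rho)\supset B_\varsigma$. Minimality gives $E(u,B_\varsigma)\le C(D(s)+H(1))$. Thus $e(0,\varsigma)\le Cs^{\lambda-1}e(0,1)+Cs^{-1}H(1)$, and we fix $s$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By approximation we may assume that $S_u$ has density one at $y$. Suppose that $e(y,r)<\eps_1$, and let $\delta=\dist(y,\partial U)$. If $\eps_1\le c_0/4$, then \ref{I1} gives $\delta<r/4$. Let $x\in\partial U$ be a point nearest to $y$. Then $e(x,r/2)\le2\eps_1$. For small $\eps_1$, iterating Lemma \ref{lmm:small} gives $e(x,\rho)\le C\eps_1$ for all $\rho\le r/2$. If $\delta=0$, this contradicts the choice of $y$. If $\delta>0$, we take $\rho=2\delta$ and contradict \ref{I1} in $B_\delta(y)$.
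\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $O\subset B_1$ be a closed Jordan domain with $C^1$ boundary. Put $\Omega=B_2\setminus O$ and $P=\HH^1(\partial\conv O)$. Suppose that $g=3$ on $\partial B_2$ and $|g|\le1$ on $\partial O$. We claim that every minimizer satisfies
\begin{equation}\label{eq:crofton}
\HH^1(K)+\frac\pi4\int_{\Omega\setminus K}|\nabla u|^2\ge P .
\end{equation}
Almost every line that meets $O$ contains two disjoint closed segments in $\overline\Omega$, of length at most $3$, joining $\partial O$ to $\partial B_2$. Each of them either meets $K$ or carries one-dimensional Dirichlet energy at least $1$. Integrate over all lines with the measure $\frac12\,\mathrm dp\,\mathrm d\theta$, $\theta\in[0,\pi)$. The lines that meet $O$ have measure $P/2$, and the Cauchy--Crofton formula gives \eqref{eq:crofton}.

\begin{proof}[Proof of (i)]
Take $g=0$ on $\partial O$. By \eqref{eq:crofton}, the set $K=\partial\conv O$, with $u=0$ inside and $u=3$ outside, is a minimizer. For the first assertion, take a convex $C^{1,\gamma}$ set $O$ whose boundary contains a piece of the graph of $-|t|^{1+\gamma}$ around $t=0$. For the second, take a smooth nonconvex $O$ such that $\partial\conv O$ contains a segment ending at a point where $\partial O$ has nonzero curvature.
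\end{proof}

\begin{proof}[Proof of (ii)]
Take $O$ smooth and nonconvex. Let $g_0:\partial O\to\R$ satisfy
\begin{equation}\label{eq:weier}
c\,\HH^1(J)^\beta\le\osc_Jg_0\le C\,\HH^1(J)^\beta\qquad\text{for every arc }J\subset\partial O .
\end{equation}
In a $2\pi$-periodic parametrization we can take $g_0(s)=\sum_kb^{-\beta k}\sin(b^ks)$, with $b$ a large integer \cite[Example 11.3]{Fal}. Let $g=\eps g_0$ on $\partial O$, and let $(K,u)$ be a minimizer. Comparison with the set $\partial\conv O$ gives $E(K,u)\le P+C\eps^2$. By \eqref{eq:crofton}, $\int_{\Omega\setminus K}|\nabla u|^2\le C\eps^2$. Since $\HH^1(\partial O)>P$, for small $\eps$ we have $\partial O\not\subset K$ and $K\ne\emptyset$.

\smallskip
\emph{Step 1. $K$ meets $\partial O$ if $\eps$ is small.}
For $y\in K\cap\Omega$ put $r(y)=\min\{\eps,\dist(y,\partial\Omega)\}$. Then $d(y,r(y))\to0$ as $\eps\to0$, uniformly in $y$. This follows from the energy bound if $r(y)=\eps$, and from Theorem \ref{thm:class} otherwise. By \ref{I2}, \ref{I6} and \ref{I4}, for small $\eps$ the set $K\cap\Omega$ is locally an arc without endpoints or a triple junction. Near its points on $\partial\Omega$ the set $K$ is an arc, by Theorem \ref{thm:holder}. So $K$ is a finite graph without free ends, and it contains a Jordan curve $J$.

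Suppose that $K\cap\partial O=\emptyset$, and let $V$ be the region inside $J$. Then $O\subset V$ or $V\subset\Omega$.

If $O\subset V$, choose $t$ with $\max_Ox_1<t<\sup_Vx_1$. Set $u=3$ outside $V\cap\{x_1<t\}$, and replace $K\cap\{x_1>t\}$ by $\overline V\cap\{x_1=t\}$. Since $\HH^1(V\cap\{x_1=t\})<\HH^1(J\cap\{x_1>t\})$, this lowers the energy.

If $V\subset\Omega$, pick $y\in J\cap\Omega$ near which $K$ is a smooth arc. Replace $u$ in $V$ by the value of its outer trace at $y$. This does not raise the energy. A cutoff in $B_{2r}(y)$ now removes $K\cap B_r(y)$ at a cost $O(r^2)$. For small $r$ this again contradicts minimality.

\smallskip
\emph{Step 2. Nondegeneracy.}
The set $K\cap\partial O$ is a nonempty proper closed subset of $\partial O$. Place the origin at an endpoint of a complementary arc, and use the notation of the proof of Theorem \ref{thm:holder}. After a reflection, $h(t)>0$ for small $t>0$. Put $w(s)=|\nabla u^-|^2(s,f(s))$. We claim that
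\begin{equation}\label{eq:nondeg}
\int_s^{s+h(s)}w\ge c\,h(s)^{2\beta-1}\qquad\text{for small }s>0 .
\end{equation}
Otherwise there are $s_k\downarrow0$ for which the ratio of the integral to $h(s_k)^{2\beta-1}$ tends to $0$. Put $h_k=h(s_k)$ and
\[
v_k(y)=h_k^{-\beta}\big(u^-((s_k,\psi(s_k))+h_ky)-g(s_k)\big).
\]
The domains of these harmonic functions converge to the strip $\{0<y_2<1\}$. By \eqref{eq:osc} the $v_k$ are locally bounded. They are therefore equicontinuous up to the lower boundary, and locally bounded in $C^{1,\alpha_0}$ up to the upper boundary. A subsequential limit is harmonic, and its gradient vanishes on a segment of the upper boundary. So it is constant. This contradicts the lower bound in \eqref{eq:weier}.

\smallskip
\emph{Step 3. Conclusion.}
Suppose that $f\in C^{1,\alpha'}$ near $0$, with $\alpha'\le1$. Then $h\le Ct^{1+\alpha'}$ on $(0,t)$. Cover $(t/4,t/2)$ by consecutive intervals $[s_k,s_k+h(s_k)]$ and sum \eqref{eq:nondeg}. Using \eqref{eq:EL} and the boundedness of $\nabla u^+$, we get
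\[
c\,t^{\,1-(1+\alpha')(2-2\beta)}\le\int_0^tw\le|f'(t)|+Ct\le Ct^{\alpha'} .
\]
Letting $t\downarrow0$ gives $\alpha'\le\frac{2\beta-1}{3-2\beta}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\Omega$ be a unit disk with $0\in\partial\Omega$. Take $z_k\in\partial\Omega$ with $|z_k|=4^{-k}$, put $r_k=16^{-k}$, and let $g$ be the trace of
\[
G(x)=M\sum_{k\ge k_0}\sqrt{r_k}\,\Big(1-\frac{|x-z_k|}{r_k}\Big)^+ .
\]
Then $G\in C^{0,1/2}$, and
\[
\int_{B_r(x)}|\nabla G|^2\le CM^2r,\qquad\int_{B_r(0)}|\nabla G|^2\le CM^2\min\{r^2,16^{-k_0}\}.
\]
Away from $0$ the function $G$ is locally Lipschitz, so Proposition \ref{prop:lower} applies there. Thus an $SBV$ minimizer satisfies $\HH^1(K\setminus S_u)=0$ and gives a minimizer $(K,u)$.

Suppose that $K$ avoids $B_{2r_k}(z_k)$. By the trace inequality, the energy of $u$ in $\Omega\cap B_{2r_k}(z_k)$ is at least $cM^2r_k$. Replacing $u$ by $0$ there costs at most $4\pi r_k$. So, for a fixed large $M$, the set $K$ meets every disk $B_{2r_k}(z_k)$ with $k\ge k_0$.

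The total energy of $u$ is at most that of $G$. For large $k_0$ we can therefore iterate Lemma \ref{lmm:small} at the origin, and we obtain $e(0,r)\to0$. A component of $K$ that met infinitely many of the disks would be a nontrivial continuum containing $0$. It would force $e(0,r)\ge1$ for small $r$. Hence $K$ has infinitely many components.
\end{proof}

\begin{thebibliography}{DGCL89}

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of bounded variation and free discontinuity problems}.
Oxford University Press, 2000.

\bibitem[AP86]{AP86}
H.~W. Alt and D.~Phillips.
A free boundary problem for semilinear elliptic equations.
\emph{J. Reine Angew. Math.}, 368:63--107, 1986.

\bibitem[Bon96]{Bon96}
A.~Bonnet.
On the regularity of edges in image segmentation.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 13(4):485--528, 1996.

\bibitem[CL90]{CL90}
M.~Carriero and A.~Leaci.
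Existence theorem for a Dirichlet problem with free discontinuity set.
\emph{Nonlinear Anal.}, 15(7):661--677, 1990.

\bibitem[Dav05]{Dav05}
G.~David.
\emph{Singular sets of minimizers for the Mumford--Shah functional}.
Birkh\"auser, 2005.

\bibitem[Dea24]{Dea24}
F.~Deangelis.
Boundary regularity for the Mumford--Shah functional with Dirichlet boundary conditions.
arXiv:2404.07162, 2024.

\bibitem[Dea26a]{Dea26a}
F.~Deangelis.
Solution of the Mumford--Shah conjecture.
arXiv:2609.26732, 2026.

\bibitem[Dea26b]{Dea26b}
F.~Deangelis.
Classification of boundary blow-ups for the Mumford--Shah functional with Dirichlet boundary conditions.
arXiv:2610.23513, 2026.

\bibitem[DGCL89]{DGCL89}
E.~De~Giorgi, M.~Carriero, and A.~Leaci.
Existence theorem for a minimum problem with free discontinuity set.
\emph{Arch. Rational Mech. Anal.}, 108(3):195--218, 1989.

\bibitem[DL02]{DL02}
G.~David and J.-C. L\'eger.
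Monotonicity and separation for the Mumford--Shah problem.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 19(5):631--682, 2002.

\bibitem[DLF25]{DLF}
C.~De~Lellis and M.~Focardi.
\emph{The regularity theory for the Mumford--Shah functional on the plane}.
EMS Monographs in Mathematics, EMS Press, 2025. arXiv:2308.14660.

\bibitem[Fal03]{Fal}
K.~Falconer.
\emph{Fractal geometry: mathematical foundations and applications}.
Wiley, second edition, 2003.

\bibitem[OAI26]{OAI26}
OpenAI.
Interior regularity of planar Mumford--Shah minimizers.
Preprint, github.com/openai/math, 2026.

\end{thebibliography}

\end{document}
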